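\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{question}[theorem]{\indent Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\indent Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[LASQ norms and small weakly open sets]{Locally almost square norms and small weakly open sets in Banach spaces}
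\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note answers in the negative the question whether a locally almost square Banach space must have the diameter two property. We prove that every Banach space containing $c_0$ has an equivalent locally almost square norm whose unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter. We also construct a locally almost square Banach space with the point of continuity property and the Schur property. No equivalent norm on this space has the diameter two property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $B_X$ is its closed unit ball and $S_X$ is its unit sphere. In the terminology of \cite{aln},
\begin{enumerate}
\item $X$ has the \emph{local diameter two property} (LD2P) if no slice of $B_X$ has diameter less than two.
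\item $X$ has the \emph{diameter two property} (D2P) if no non-empty relatively weakly open subset of $B_X$ has diameter less than two.
\end{enumerate}

These properties are often verified by finding long segments, centred at a given point, which almost fit in the unit ball. This was formalized in \cite{all}, where $X$ is called
\begin{enumerate}
\item \emph{locally almost square} (LASQ) if, given $x\in S_X$ and $\eps>0$, some $y\in S_X$ satisfies $\|x\pm y\|\le 1+\eps$.
\item \emph{weakly almost square} (WASQ) if, given $x\in S_X$, some weakly null sequence $\{y_n\}$ in $S_X$ satisfies $\|x\pm y_n\|\to1$.
\item \emph{almost square} (ASQ) if, given $x_1,\ldots,x_k\in S_X$ and $\eps>0$, some $y\in S_X$ satisfies $\|x_i\pm y\|\le1+\eps$ for all $i$.
\end{enumerate}
By \cite{all} and \cite{kub} we have the implications
\[
\begin{array}{ccccc}
\text{ASQ}&\Longrightarrow&\text{WASQ}&\Longrightarrow&\text{LASQ}\\
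&&\Downarrow&&\Downarrow\\
&&\text{D2P}&\Longrightarrow&\text{LD2P}.
\end{array}
\]

At the opposite end, $X$ has the \emph{point of continuity property} (PCP) if every non-empty bounded subset of $X$ has non-empty relatively weakly open subsets of arbitrarily small diameter (see \cite{br1,ggms}). This is an isomorphic property, so it rules out the D2P for every equivalent norm.

The two arrows which end in the last column of the diagram cannot be reversed. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blr1} renormed every space containing $c_0$ so that it has the LD2P while its ball has arbitrarily small weakly open subsets. Kaasik and Veeorg \cite{kv} found a Lipschitz-free space which is LASQ but not WASQ\@. Their space has the D2P, because the LD2P and the D2P coincide for Lipschitz-free spaces \cite{am}.

This leaves the question whether LASQ implies the D2P, which was studied by Rodr\'iguez and Rueda Zoca \cite{rr}. To our knowledge theirs is the best partial answer. On every space containing a complemented copy of $c_0$ they constructed norms which have the LD2P and arbitrarily small weakly open subsets of the ball, and which satisfy the definition of ASQ up to a fixed error. The error can be made small, but the norm depends on it, so this does not produce a LASQ space. The purpose of this note is to settle the question, both isometrically and up to renorming.

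Our starting point is an argument of Langemets, Lima and Rueda Zoca for projective tensor products \cite[Proposition~2.11]{llr}. They write a point as a convex combination of generators of the ball and perturb each term separately. A functional which takes the value one on all the generators of one factor prevents the perturbations from cancelling, while almost squareness of the other factor makes room for them. Almost squareness forces the D2P, so we have to do without it. We observe that there is also room for the perturbation when the functional vanishes at the point. Given a connected family of such functionals, the intermediate value theorem provides one that does, and no weakly null sequence is involved.

In Section~\ref{sec:c0} we turn this observation into a criterion, Proposition~\ref{criterion}. We use it in Theorem~\ref{renorming} to show that every space containing $c_0$, complemented or not, has a LASQ norm with arbitrarily small weakly open subsets of the ball. The norm can be taken as close as we like to an ASQ norm, so this strengthens the above results of \cite{blr1} and \cite{rr}. It follows that LASQ does not pass to hyperplanes (Corollary~\ref{hyperplane}).

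Section~\ref{sec:pcp} contains the main result, Theorem~\ref{main}: there is a separable LASQ space with the PCP and the Schur property. Hence a LASQ space need not even be isomorphic to a space with the D2P (Corollary~\ref{isomorphic}). Section~\ref{sec:remarks} lists some problems that remain.

We write $\N=\{1,2,\ldots\}$, and $\one_A$ is the indicator function of a set $A$. A space has the \emph{Schur property} if its weakly null sequences are norm null.

\section{Spaces containing $c_0$}\label{sec:c0}

Let us say that $f\in S_{X^*}$ \emph{splits} $B_X$ if
\[
B_X=\overline{\conv}\{x\in B_X:|f(x)|=1\}.
\]
In this case $\{x\in B_X:f(x)=1\}$ is norming for $X^*$. Thus $n(X^*,f)=1$ in the notation of \cite{abr,llr}, and $f$ is a spear vector in the sense of \cite{kmmp}. The next proof is adapted from that of \cite[Proposition~2.11]{llr}.

\begin{proposition}\label{criterion}
Let $X$ be a Banach space and let $\Phi\subseteq S_{X^*}$ be a set of functionals which split $B_X$. If $\inf_{f\in\Phi}|f(x)|=0$ for every $x\in X$, then $X$ is LASQ\@.
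\end{proposition}

\begin{proof}
Fix $x\in S_X$ and $\eps>0$, and take $f\in\Phi$ with $|f(x)|<\eps$. There is a convex combination $v=\sum_{i=1}^n\lambda_i\theta_ix_i$ with $\|x-v\|<\eps$, where $\theta_i\in\{-1,1\}$, $x_i\in B_X$ and $f(x_i)=1$. Put $y:=\sum_{i=1}^n\lambda_ix_i$. Since $f(y)=1$, we have $y\in S_X$. Moreover,
\[
\|v\pm y\|\le\sum_{i=1}^n\lambda_i|\theta_i\pm1|
=\sum_{i=1}^n\lambda_i(1\pm\theta_i)=1\pm f(v)<1+2\eps.
\]
Hence $\|x\pm y\|<1+3\eps$.
\end{proof}

\begin{rem}
In $L_1[0,1]$ every function $f$ with $|f|=1$ splits the ball, and one can take $y=f|x|$. With the Rademacher functions this is the usual proof that $L_1[0,1]$ is WASQ (cf.\ \cite{kub}). The model for what follows is instead the family $\one_{[0,t]}-\one_{(t,1]}$, $0\le t\le 1$.
\end{rem}

We now apply the criterion to spaces containing $c_0$. As in \cite{blr1} and \cite{rr}, the new ball is obtained by attaching a suitable face to a slightly flattened ball. Using an ultrafilter in place of a projection onto $c_0$ is an idea from \cite{blr2}.

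\begin{theorem}\label{renorming}
Let $X$ be a Banach space containing an isomorphic copy of $c_0$ and let $\eps>0$. There is an equivalent norm $\tn{\cdot}$ on $X$ such that:
\begin{enumerate}
\item\label{it:lasq} $(X,\tn{\cdot})$ is LASQ\@.
\item\label{it:small} The unit ball of $(X,\tn{\cdot})$ has non-empty relatively weakly open subsets of arbitrarily small diameter.
\item\label{it:asq} $\|\cdot\|_0\le\tn{\cdot}\le(1+\eps)\|\cdot\|_0$ for some ASQ norm $\|\cdot\|_0$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i\in\N$ put $\Gamma_i:=\{i\}\times(\mathbb Q\cap[0,1])\times\N$, and let $\Gamma:=\bigcup_i\Gamma_i$. Let $Y\subseteq X$ be isomorphic to $c_0$. Divide its $c_0$-basis into three families
\[
\{d_n\}_{n\ge0},\qquad \{e_i\}_{i\ge0},\qquad \{w_\gamma\}_{\gamma\in\Gamma},
\]
and extend the coordinate functionals to uniformly bounded functionals $d_n^*,e_i^*,w_\gamma^*$ on $X$. Fix a free ultrafilter $\mathcal U$ on $\N$. We may assume that, in the weak$^*$ topology,
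\begin{equation}\label{eq:ultra}
\lim_{n,\mathcal U}d_n^*=\lim_{n,\mathcal U}e_n^*=\lim_{n,\mathcal U}w^*_{(i,q,n)}=0
\quad\text{for all }i\text{ and }q.
\end{equation}
Indeed, each of these limits exists and vanishes on $Y$, so it can be subtracted from the terms of the corresponding sequence.

Define $h_0:=-e_0^*$, $h_i:=e_0^*+e_i^*$ for $i\in\N$, and
\[
f_\gamma:=(1-q)h_{i-1}+qh_i+w_\gamma^*\quad\text{for }\gamma=(i,q,n)\in\Gamma.
\]
Put
\[
\|x\|_0:=\max\Big\{\dist(x,Y),\ \sup_{n\ge0}|d_n^*(x)|,\ \sup_{i\ge0}|h_i(x)|,\ \sup_{\gamma\in\Gamma}|f_\gamma(x)|\Big\}.
\]
This is a continuous seminorm. If $\|x\|_0\le1$, then all the extended coordinate functionals are bounded by $2$ at $x$, and there is $y\in Y$ with $\|x-y\|\le2$. The coordinates of $y$, hence $\|y\|$ and $\|x\|$, are then bounded by a constant independent of $x$. So $\|\cdot\|_0$ is an equivalent norm. We have $\|d_n\|_0=1$, and $\|x\pm d_n\|_0\le1+|d_n^*(x)|$ whenever $\|x\|_0\le1$. By \eqref{eq:ultra}, the norm $\|\cdot\|_0$ is ASQ\@.

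For $j\in\N$ let $a_j:=d_0+e_0-2\sum_{1\le i<j}e_i$. Then $h_i(a_j)=-1$ for $i<j$ and $h_i(a_j)=1$ for $i\ge j$, and $\|a_j\|_0=1$. With $\rho:=1/(1+\eps)$, define
\begin{align*}
A_0&:=\{x\in X:\|x\|_0\le1,\ |d_0^*(x)|\le\rho\},\\
A_j&:=\{x\in a_j+\spn\{w_\gamma:\gamma\in\Gamma_j\}:\|x\|_0\le1\},\qquad j\in\N.
\end{align*}
For $j\in\N$, $x\in A_j$ and $\gamma\in\Gamma_i$ we have
\begin{equation}\label{eq:values}
\big(h_{i-1}(x),f_\gamma(x),h_i(x)\big)\in
\begin{cases}
\{(-1,-1,-1)\}&\text{if }i<j,\\
\{-1\}\times[-1,1]\times\{1\}&\text{if }i=j,\\
\{(1,1,1)\}&\text{if }i>j.
\end{cases}
\end{equation}
Let $C:=\conv\bigcup_{j\ge0}(A_j\cup-A_j)$ and let $B$ be the closure of $C$. The set $B$ lies in the unit ball of $\|\cdot\|_0$ and contains $\rho$ times that ball. Hence $B$ is the unit ball of a norm $\tn{\cdot}$ satisfying (\ref{it:asq}).

(\ref{it:lasq}). Let $\gamma\in\Gamma_i$. Clearly $|f_\gamma|\le1$ on $B$. If $j\notin\{0,i\}$, then $|f_\gamma|=1$ on $A_j$ by \eqref{eq:values}. If $j\in\{0,i\}$ and $x\in A_j$, put
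\[
x^\pm:=x+(\pm1-f_\gamma(x))w_\gamma.
\]
Among the quantities which define $\|\cdot\|_0$, adding a multiple of $w_\gamma$ changes only the value of $f_\gamma$. So $x^\pm\in A_j$ and $f_\gamma(x^\pm)=\pm1$, and $x$ lies on the segment $[x^-,x^+]$. Therefore $f_\gamma$ splits $B$.

Now let $x\in X$. The segments joining $h_{i-1}(x)$ to $h_i(x)$, $i\in\N$, have as their union an interval of $\mathbb R$. Since $\lim_{i,\mathcal U}h_i(x)=-h_0(x)$, the closure of this interval contains $\pm h_0(x)$, and so it contains $0$. Thus $|(1-q)h_{i-1}(x)+qh_i(x)|$ can be made arbitrarily small with $q\in\mathbb Q\cap[0,1]$. For fixed $i$ and $q$, the number $|w^*_{(i,q,n)}(x)|$ can be made arbitrarily small by \eqref{eq:ultra}. Hence $\inf_\gamma|f_\gamma(x)|=0$, and Proposition~\ref{criterion} applies.

(\ref{it:small}). Fix $N\in\N$ and put $a:=\frac1N\sum_{j=1}^Na_j$, so that $h_i(a)=\min\{2i/N-1,1\}$ for all $i\ge0$. The set
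\[
W:=\Big\{x\in B: d_0^*(x)>1-\frac{1-\rho}{N},\ \max_{0\le i\le N}|h_i(x-a)|<\frac1N\Big\}
\]
is relatively weakly open in $B$ and contains $a$.

Let $x\in W\cap C$. We can write $x=(1-s)z+sb$, where $s\in[0,1]$, $z\in\conv\bigcup_{j\ge1}A_j$, $b\in B$ and $d_0^*(b)\le\rho$. Since $d_0^*(x)\le1-s(1-\rho)$, we get $s<1/N$ and $\|x-z\|_0\le2/N$. By \eqref{eq:values},
\begin{equation}\label{eq:sandwich}
h_{i-1}(z)\le f_\gamma(z)\le h_i(z)\le1\qquad(i\in\N,\ \gamma\in\Gamma_i),
\end{equation}
and the same holds for $a$. We have $|h_i(z-a)|\le3/N$ for $i\le N$. This remains true for $i>N$, because then
\[
1-3/N\le h_N(z)\le h_i(z)\le1=h_i(a).
\]
As $h_i(a)-h_{i-1}(a)\le2/N$, it follows from \eqref{eq:sandwich} that $|f_\gamma(z-a)|\le5/N$ for every $\gamma$. Finally, $z-a$ belongs to $Y$ and is annihilated by every $d_n^*$. Thus $\|z-a\|_0\le5/N$ and $\|x-a\|_0\le7/N$. Since $W\cap C$ is dense in $W$, the $\tn{\cdot}$-diameter of $W$ is at most $14(1+\eps)/N$.
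\end{proof}

A closed subspace of finite codimension in a WASQ space is WASQ \cite[Theorem~3.7]{llr}. The local property behaves differently.

\begin{corollary}\label{hyperplane}
There is a LASQ space with a closed hyperplane which is not LASQ\@.
\end{corollary}

\begin{proof}
By Theorem~\ref{renorming} there is an infinite-dimensional LASQ space $X$ whose ball has a non-empty relatively weakly open subset $W$ of diameter less than two. Choose $x\in W\cap S_X$, $g_1,\ldots,g_r\in S_{X^*}$ and $\eta>0$ such that $W$ contains every $y\in B_X$ with $\max_i|g_i(y-x)|<\eta$. Take $g_0\in S_{X^*}$ with $g_0(x)=1$, and put $V:=\mathbb Rx+\bigcap_{i=0}^r\ker g_i$. For $y\in V$ we have $g_i(y-x)=(g_0(y)-1)g_i(x)$, so the slice $\{y\in B_V:g_0(y)>1-\eta\}$ lies in $W$. Hence $V$ fails the LD2P and is not LASQ\@. Since $V$ is reached from $X$ by passing to a closed hyperplane finitely many times, the property is lost at one of these steps.
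\end{proof}

\section{Spaces with the point of continuity property}\label{sec:pcp}

All the spaces in Theorem~\ref{renorming} are isomorphic to ASQ spaces. We now construct an example in which the D2P cannot be recovered by renorming.

Let $\Delta:=\{0,1,2\}^{\N}$ with the product topology and the uniform product probability, and let $L_1:=L_1(\Delta)$, with norm $\|\cdot\|_1$. For $n\ge0$ let $\D_n$ be the partition of $\Delta$ into the $3^n$ \emph{cylinders} obtained by fixing the first $n$ coordinates. We write $I_n(s)$ for the member of $\D_n$ containing $s$, and $E_n$ for the conditional expectation with respect to $\D_n$. A \emph{step function} is a function which is constant on each member of some $\D_n$. Give each cylinder the sign
\[
\sigma(I_n(s)):=(-1)^{s_1+\cdots+s_n}.
\]
The sign of a cylinder is the sum of the signs of its three children. Define
\[
K_n:=\Big\{\sum_{I\in\D_n}\sigma(I)p_I:\ p_I\in L_1\text{ is a probability density supported in }I\Big\}
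\]
and $r_n:=3^n\sum_{I\in\D_n}\sigma(I)\one_I\in K_n$. The sets $K_n$ are convex, and
\begin{equation}\label{eq:cond}
E_m(K_n)\subseteq K_n\ \text{ if }m\ge n,\qquad E_m(K_n)=\{r_m\}\ \text{ if }m\le n.
\end{equation}

Let $\|\cdot\|$ be the Minkowski functional on $L_1$ of the set
\[
K:=\conv\bigcup_{n\ge0}(K_n\cup-K_n).
\]
As $K_0$ consists of all probability densities, $\|x\|\le\|x\|_1$. If $x\in K_n$ and $J\in\D_m$, then $\int_Jx=\sigma(J)$ for $m\le n$, and $\int_J|x|\le1$ for $m\ge n$. Therefore
\begin{equation}\label{eq:cylinder}
\Big|\int_Jx\Big|\le\|x\|\quad\text{for every }x\in L_1\text{ and every cylinder }J.
\end{equation}
In particular $\|\cdot\|$ is a norm. We denote by $Z$ the completion of $(L_1,\|\cdot\|)$, so $Z$ is separable and $B_Z$ is the closure of $K$. By \eqref{eq:cond}, each $E_m$ extends to a norm one projection of finite rank on $Z$. We have $E_mx\to x$ for all $x\in L_1$, and hence for all $x\in Z$.

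The space $Z$ is reminiscent of the span of the coordinate functionals in the dual of Hagler's tree space \cite{hag}, which is our model for the last two properties below. The alternating signs are there to make it LASQ\@.

\begin{theorem}\label{main}
The Banach space $Z$ is LASQ and has both the PCP and the Schur property.
\end{theorem}

The three assertions are proved in Propositions~\ref{ZLASQ}, \ref{ZPCP} and~\ref{ZSchur}.

\begin{proposition}\label{ZLASQ}
The space $Z$ is LASQ\@.
\end{proposition}

\begin{proof}
Define $\pi:\Delta\to[0,1]$ by $\pi(s):=\sum_is_i3^{-i}$. The fibres of $\pi$ are null sets. For $t\in[0,1]$ and $x\in L_1$ put
\[
\varphi_t(x):=\int_{\{\pi\le t\}}x-\int_{\{\pi>t\}}x.
\]
Fix $n$ and list $\D_n$ lexicographically as $J_0,\ldots,J_{3^n-1}$. Then $\pi(J_k)=[k3^{-n},(k+1)3^{-n}]$. Also $\sigma(J_k)=(-1)^k$, because $k$ has the same parity as the sum of its ternary digits.

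Let $x=\sum_I\sigma(I)p_I\in K_n$, and choose $k$ with $t\in\pi(J_k)$. Since $3^n$ is odd, $\sum_{j<k}(-1)^j=\sum_{k<j<3^n}(-1)^j$. So the contributions of the cylinders other than $J_k$ cancel, and
\[
\varphi_t(x)=(-1)^k(2q-1),\qquad\text{where }q:=\int_{\{\pi\le t\}}p_{J_k}\in[0,1].
\]
If $q\in\{0,1\}$, then $|\varphi_t(x)|=1$. Otherwise $p_{J_k}$ is a convex combination of its normalized restrictions to $\{\pi\le t\}$ and $\{\pi>t\}$. This expresses $x$ as a convex combination of two elements of $K_n$ at which $|\varphi_t|=1$. Consequently $\varphi_t$ extends to a norm one functional which splits $B_Z$.

The function $t\mapsto\varphi_t(x)$ is continuous for $x\in L_1$ and, by uniform approximation, for every $x\in Z$. Since $\varphi_0=-\varphi_1$, it has a zero. Now apply Proposition~\ref{criterion}.
\end{proof}

The sets $K_n$ with large $n$ ensure that a function which oscillates rapidly, and whose mass is well spread, has small norm. For a finite signed Borel measure $\mu$ on $\Delta$ we write $E_m\mu:=3^m\sum_{I\in\D_m}\mu(I)\one_I$.

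\begin{lemma}\label{atoms}
\leavevmode
\begin{enumerate}
\item\label{it:spread} If $x\in L_1$ and $E_mx=0$, then $\|x\|\le\max_{I\in\D_m}\int_I|x|$.
\item\label{it:atoms} If $\mu$ is a finite signed Borel measure on $\Delta$, then
\[
\limsup_{l,m\to\infty}\|E_l\mu-E_m\mu\|\le2\sup_{s\in\Delta}|\mu(\{s\})|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:spread}). By homogeneity we may assume that the maximum equals $2$. For $I\in\D_m$, the positive and negative parts of $\sigma(I)x\one_I$ have the same integral, which is at most $1$. Adding the same non-negative multiple of $\one_I$ to both, we write $\sigma(I)x\one_I$ as a difference of two probability densities supported in $I$. Hence $x\in K_m-K_m$ and $\|x\|\le2$.

(\ref{it:atoms}). For $l\ge m$, part (\ref{it:spread}) gives
\[
\|E_l\mu-E_m\mu\|\le2\max_{I\in\D_m}|\mu|(I).
\]
These maxima decrease to some $c\ge0$. Choose $s^m\in\Delta$ with $|\mu|(I_m(s^m))\ge c$, and let $s$ be a cluster point of $\{s^m\}$. Every cylinder containing $s$ contains some $I_m(s^m)$, so $|\mu(\{s\})|=|\mu|(\{s\})\ge c$.
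\end{proof}

By a \emph{martingale} we mean a sequence $\{\xi_m\}_{m\ge0}$ of step functions such that $E_m\xi_{m+1}=\xi_m$ for all $m$.

\begin{lemma}\label{skipped}
Let $\{\xi_m\}$ be a martingale which is bounded in $Z$. If $\xi_{m+1}=\xi_m$ for infinitely many $m$, then $\{\xi_m\}$ converges in $Z$.
\end{lemma}

\begin{proof}
We may assume that $\|\xi_k\|<1$, so that $\xi_k\in K$, for all $k$. Write $\xi_k$ as a finite sum $\sum_nz_n^k$, where
\[
z_n^k\in\lambda_n^k\conv(K_n\cup-K_n),\qquad\lambda_n^k\ge0,\qquad\sum_n\lambda_n^k\le1.
\]
Note that $\|z_n^k\|_1\le3^n$. Along a subsequence of the indices $k$ we therefore have, for every $n$, that $\lambda_n^k\to\lambda_n$ and that $z_n^k$ converges weak$^*$ in $C(\Delta)^*$ to a measure $\mu_n$. Then $\sum_n\lambda_n\le1$. Cylinders are clopen, so $E_mz_n^k\to E_m\mu_n$ for every $m$. Together with \eqref{eq:cylinder} this gives
\begin{equation}\label{eq:mun}
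\|E_m\mu_n\|\le\lambda_n,\qquad|\mu_n(J)|\le\lambda_n,\qquad|\mu_n(\{s\})|\le\lambda_n
\end{equation}
for all $m$, all cylinders $J$ and all $s\in\Delta$.

For $n\ge m$ we have $E_mz_n^k=(\int z_n^k)r_m$ by \eqref{eq:cond}, and so $E_m\mu_n=\mu_n(\Delta)r_m$. Since $\int\xi_k=\int\xi_0$, for $k\ge m$ we get
\[
\xi_m=E_m\xi_k=\Big(\int\xi_0\Big)r_m+\sum_{n<m}\Big(E_mz_n^k-\Big(\int z_n^k\Big)r_m\Big).
\]
Let $k\to\infty$ along the subsequence and add the terms with $n\ge m$, which vanish. With $c:=\int\xi_0-\sum_n\mu_n(\Delta)$ we obtain
\begin{equation}\label{eq:decomposition}
\xi_m=c\,r_m+\sum_{n\ge0}E_m\mu_n\qquad\text{for all }m.
\end{equation}

Put $\alpha(s):=\sum_n\mu_n(\{s\})$ and $\beta_m(s):=\int_{I_m(s)}\xi_m$. By \eqref{eq:mun}, \eqref{eq:decomposition} and dominated convergence,
\[
\beta_m(s)-c\,\sigma(I_m(s))=\sum_n\mu_n(I_m(s))\longrightarrow\alpha(s)\qquad(m\to\infty).
\]
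On the other hand, $\beta_{m+1}(s)=\beta_m(s)/3$ whenever $\xi_{m+1}=\xi_m$. Hence, if $\{|\beta_m(s)|\}$ converges, its limit is zero. The function $\alpha$ vanishes outside a countable set, and $|\beta_m(s)|\to|c|$ at any point where $\alpha(s)=0$. Thus $c=0$. It follows that $\beta_m(s)\to\alpha(s)$ for every $s$, and so $\alpha$ is identically zero.

Finally, fix $N$ and put $\nu_N:=\sum_{n\le N}\mu_n$ and $\tau_N:=\sum_{n>N}\lambda_n$. Since $c=0$, we have $\|\xi_m-E_m\nu_N\|\le\tau_N$ for all $m$. Since $\alpha=0$, we have $|\nu_N(\{s\})|\le\tau_N$ for all $s$. Lemma~\ref{atoms} yields
\[
\limsup_{l,m\to\infty}\|\xi_l-\xi_m\|\le4\tau_N,
\]
and $\tau_N\to0$.
\end{proof}

Lemma~\ref{skipped} says that skipped block sequences in $Z$ are boundedly complete. The passage from this to the PCP is due to Bourgain and Rosenthal \cite{br1}, and we include the short argument.

\begin{proposition}\label{ZPCP}
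The space $Z$ has the PCP\@.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\delta>0$ and a non-empty bounded set $A\subseteq Z$ whose non-empty relatively weakly open subsets all have diameter greater than $2\delta$. Take $x_1\in A$ and $m_1:=0$. Suppose that $x_k$ and $m_k$ have been chosen. As $E_{m_k+1}$ has finite rank, there is $x_{k+1}\in A$ such that $v_k:=x_{k+1}-x_k$ satisfies
\[
\|v_k\|>\delta\quad\text{and}\quad\|E_{m_k+1}v_k\|<2^{-k}.
\]
Then choose $m_{k+1}>m_k+1$ with $\|v_k-E_{m_{k+1}}v_k\|<2^{-k}$.

Put $u_k:=(E_{m_{k+1}}-E_{m_k+1})v_k$. Since $\|u_k-v_k\|<2^{1-k}$, the partial sums of $\sum_ku_k$ are bounded. The finite sums $\xi_m:=\sum_kE_mu_k$ therefore form a martingale which is bounded in $Z$, and
\[
\xi_{m_k}=\xi_{m_k+1}=\sum_{j<k}u_j\quad\text{for all }k.
\]
By Lemma~\ref{skipped}, $u_k\to0$. This contradicts $\|v_k\|>\delta$.
\end{proof}

For the Schur property we need an estimate in the dual. By \eqref{eq:cylinder}, each step function $g$ defines an element of $Z^*$ through $\langle g,x\rangle:=\int gx$. Its norm $\|g\|_*$ is the supremum of $|\langle g,x\rangle|$ over $x\in\bigcup_nK_n$. For any choice of points $s_I\in I$, $I\in\D_n$, some $x\in K_n$ satisfies $\langle g,x\rangle=\sum_I\sigma(I)g(s_I)$. Choose $s_I$ first to maximize and then to minimize $\sigma(I)g$ on $I$, and subtract. This gives $\sum_{I\in\D_n}(\max_Ig-\min_Ig)\le2\|g\|_*$. In particular,
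\begin{equation}\label{eq:osc}
\sum_{I\in\D_n}\max_I|g|\le2\|g\|_*\quad\text{whenever }E_ng=0.
\end{equation}

\begin{proposition}\label{ZSchur}
The space $Z$ has the Schur property.
\end{proposition}

\begin{proof}
Suppose that $\{x_k\}$ is weakly null and $\|x_k\|\ge2$ for all $k$. After passing to a subsequence we can find $l_k>k$ such that $u_k:=(E_{l_k}-E_k)x_k$ satisfies $\|u_k-x_k\|<2^{-k}$. Thus $\{u_k\}$ is a weakly null sequence of step functions with $E_ku_k=0$ and $\|u_k\|>1$. Composing a norming functional of $u_k$ with $E_{l_k}-E_k$, we get a step function $g_k$ such that
\[
E_kg_k=0,\qquad\|g_k\|_*\le2,\qquad\langle g_k,u_k\rangle>1.
\]
By \eqref{eq:osc},
\begin{equation}\label{eq:gk}
\sum_{I\in\D_n}\max_I|g_k|\le4\ \text{ for }n\le k,\qquad\text{and so}\qquad\|g_k\|_1\le4\cdot3^{-k}.
\end{equation}
We shall combine truncations of the $g_k$ into a single bounded functional.

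Passing to a further subsequence, which preserves these properties, we may assume that $\omega(I):=\lim_k\max_I|g_k|$ exists for every cylinder $I$. Then $\sum_{I\in\D_n}\omega(I)\le4$ for all $n$, and $\omega(I)$ is the largest of the values of $\omega$ on the three children of $I$. Hence the function $\omega(s):=\lim_m\omega(I_m(s))$ satisfies
\[
\omega(I)=\max_{s\in I}\omega(s)\qquad\text{and}\qquad\sum_{s\in\Delta}\omega(s)\le4.
\]

We choose integers $0=n_0<k_1<n_1<k_2<\cdots$ by induction. Given $n_{j-1}$, put $\eps_j:=2^{-j}3^{-n_{j-1}}$ and consider the finite set $F_j:=\{s\in\Delta:\omega(s)\ge\eps_j\}$. Take $k_j>n_{j-1}$ so large that
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{it:a} $\max_I|g_{k_j}|\le\omega(I)+\eps_j$ for all $I\in\D_{n_{j-1}}$;
\item\label{it:b} no member of $\D_{k_j}$ contains two points of $F_j$;
\item\label{it:c} $\|g_{k_j}\|_1\|u_{k_l}\|_\infty\le2^{-j-1}$ for all $l<j$.
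\end{enumerate}
Next take $n_j>k_j$ so large that $g_{k_j}$ is constant on each member of $\D_{n_j}$ and the set $O_j:=\bigcup_{s\in F_j}I_{n_j}(s)$ satisfies $\int_{O_j}|g_{k_j}u_{k_j}|<1/4$. Define
\[
h_j:=g_{k_j}\one_{\Delta\setminus O_j}=g_{k_j}-\sum_{s\in F_j}g_{k_j}(s)\one_{I_{n_j}(s)}.
\]
By (\ref{it:b}) and \eqref{eq:gk} we have $\sum_{s\in F_j}|g_{k_j}(s)|\le4$. In view of \eqref{eq:cylinder},
\begin{equation}\label{eq:hj}
E_{n_j}h_j=h_j,\qquad\|h_j\|_*\le6,\qquad\langle h_j,u_{k_j}\rangle>3/4.
\end{equation}

We claim that, for all $j\in\N$ and $s\in\Delta$,
\begin{equation}\label{eq:tail}
\sum_{l>j}|h_l(s)|\le\omega(I_{n_j}(s))+2\cdot3^{-n_j}.
\end{equation}
Consider the indices $l>j$ with $h_l(s)\ne0$. If $l$ is the first of them, then (\ref{it:a}) gives $|h_l(s)|\le\omega(I_{n_j}(s))+\eps_l$. If $l<l'$ are two consecutive ones, then $s\notin O_l$, so $I_{n_l}(s)$ does not meet $F_l$ and $\omega(I_{n_l}(s))<\eps_l$. Now (\ref{it:a}) gives $|h_{l'}(s)|\le\eps_l+\eps_{l'}$. Since $\sum_{l>j}\eps_l\le3^{-n_j}$, the claim follows by summation.

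The numbers $b_l:=\langle h_l,r_{n_l}\rangle$ lie in $[-6,6]$. We can therefore choose signs $\theta_l$ successively so that all partial sums of $\sum_l\theta_lb_l$ lie in $[-6,6]$. Let $x\in K_n$, and let $j$ satisfy $n_{j-1}\le n<n_j$. For $l<j$ we have $\langle h_l,x\rangle=b_l$ by \eqref{eq:cond}. Also $|\langle h_j,x\rangle|\le6$, and \eqref{eq:tail} gives
\[
\sum_{l>j}|\langle h_l,x\rangle|\le\sum_{I\in\D_n}\big(\omega(I)+2\cdot3^{-n_j}\big)\le6.
\]
Thus the series $h(x):=\sum_l\theta_l\langle h_l,x\rangle$ converges and $|h(x)|\le18$ for all $x\in\bigcup_nK_n$. So $h$ is defined on $L_1$ and extends to an element of $Z^*$.

For $l<j$ we have $\langle h_l,u_{k_j}\rangle=0$, because $E_{n_l}u_{k_j}=0$. By \eqref{eq:hj} and (\ref{it:c}),
\[
|h(u_{k_j})|>\frac34-\sum_{l>j}2^{-l-1}\ge\frac12\quad\text{for all }j.
\]
This is impossible, since $\{u_k\}$ is weakly null.
\end{proof}

The proof of Theorem~\ref{main} is complete. The PCP is an isomorphic property which passes to closed subspaces, so we get the following.

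\begin{corollary}\label{isomorphic}
There is a separable LASQ space no closed subspace of which is isomorphic to a space with the D2P\@. In particular, it admits no equivalent WASQ norm.
\end{corollary}

\begin{rem}
As a by-product, $Z$ has both the LD2P and the PCP\@. The existence of such a space was asked for in \cite{blr1}; see also the introduction of \cite{lr} for the version with the convex PCP\@.
\end{rem}

\section{Further remarks and open questions}\label{sec:remarks}

A Banach space has an equivalent ASQ norm exactly when it contains $c_0$ \cite{all,blr2}. We have not obtained such a description for LASQ, but there is a simple necessary condition. Recall that a \emph{$\delta$-tree}, where $\delta>0$, is a family $\{x_s\}$ indexed by the finite sequences of zeros and ones such that $x_s=(x_{s0}+x_{s1})/2$ and $\|x_{s0}-x_{s1}\|\ge\delta$ for all $s$.

\begin{rem}
Every LASQ space contains a bounded $\delta$-tree for some $\delta>0$. Indeed, start from a unit vector. Given $x_s$ with $s$ of length $n$, choose $y_s$ with $\|y_s\|=\|x_s\|$ and $\|x_s\pm y_s\|\le(1+2^{-n-1})\|x_s\|$, and let $x_s\pm y_s$ be the successors of $x_s$. The triangle inequality gives $\|x_s\pm y_s\|\ge(1-2^{-n-1})\|x_s\|$, so the norms stay bounded and bounded away from zero.

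Kadets and Werner \cite{kw} constructed a subspace of $L_1$ with the Daugavet property, and hence with the D2P, whose unit ball is precompact in measure. A subspace of $L_1$ with such a ball contains no bounded $\delta$-tree \cite{br2}, so it has no equivalent LASQ norm. Together with Corollary~\ref{isomorphic}, this shows that neither of LASQ and the D2P implies the other, even up to renorming.
\end{rem}

\begin{question}
Does every Banach space containing a bounded $\delta$-tree admit an equivalent LASQ norm?
\end{question}

Theorem~\ref{renorming}, applied to $c_0$, gives a LASQ space with separable dual which fails the D2P\@. On the other hand, the Schur space $Z$ contains $\ell_1$.

\begin{question}
Is there a LASQ space with the PCP whose dual is separable?
\end{question}

By the PCP, the identity map of $B_Z$ is weak-to-norm continuous at some points of $S_Z$. We do not know whether this can happen at all points of the sphere of a LASQ space.

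\begin{question}
Is there a LASQ space on whose unit sphere the weak and norm topologies agree?
\end{question}

\end{document}
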